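\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title[Decay of capacitance matrices via explicit barriers]{Off-diagonal decay of capacitance matrices via explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammari and Thalhammer recently determined how the capacitance coefficients of an infinite, possibly disordered, system of spherical resonators decay with the distance $d$. The rate is $d^{-1}\log^{-2}(2+d)$ for chains, $d^{-3}$ for screens and exponential for crystals. We give a short, elementary proof of all their upper and lower bounds, under the same hypotheses and with the same uniformity of the constants. The potential of a resonator is compared with functions given in closed form, using only the mean value inequality, the maximum principle and Harnack's inequality.
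\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Capacitance matrix, off-diagonal decay, maximum principle, barrier functions, disordered resonator systems.

\medskip
\noindent\textbf{AMS Subject classifications.} 31B05, 31B15, 35B50, 35J05.

\tableofcontents

\section{Introduction}

The low-frequency resonances of a system of high-contrast inclusions are described, to leading order, by its capacitance matrix $\cC$; see \cite{ADH}. The entry $\cC_{ij}$ is the charge on the $j$th inclusion when the $i$th is held at unit potential and all others are grounded. Its size, as a function of the distance $d_{ij}$ between the two centres, decides whether the resulting discrete model has short-range or long-range interactions.

For crystals, exponential upper bounds were obtained from resolvent estimates in \cite{AQ} and, for non-periodic planar systems, from heat kernel estimates in \cite[Appendix D]{AMQ}. For a periodic chain, the rate $d^{-1}\log^{-2}d$ was found in \cite{ABQU} by studying the Floquet symbol. Ammari and Thalhammer \cite{AT} then proved two-sided bounds for spherical resonators without any periodicity:
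\[
 |\cC_{ij}|\asymp\frac{1}{d_{ij}\log^2(2+d_{ij})}\quad\text{for chains},
 \qquad
 |\cC_{ij}|\asymp d_{ij}^{-3}\quad\text{for screens},
\]
and exponential bounds from both sides for crystals. Theirs is the only proof in this generality that we know of. For the upper bounds, it decomposes Brownian paths into excursions, estimates the survival time and then the killed transition density, and integrates in time. The lower bound for chains also uses the large-time asymptotics of the Dirichlet heat kernel outside a disc \cite{CMS}.

The purpose of this paper is to prove the same theorems directly, with no probability and no heat kernel. There are two ingredients. The first is a comparison principle common to the three geometries. The potential is bounded by a multiple of any positive function that varies slowly and is superharmonic away from the region occupied by the resonators. Such a function need not take account of the individual resonators, so the disorder plays no role. The second ingredient is that
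\[
 \frac{\log|z_\perp|}{|z|\log^2|z|},
\]
where $|z_\perp|$ is the distance to the axis of the chain, is nearly harmonic. One lower-order correction makes it superharmonic and another makes it subharmonic, and this gives both bounds for chains. A dipole does the same for screens.

Several auxiliary steps follow \cite{AT}: the rescaling, the formula for the flux as a spherical mean, the detours along spheres used with Harnack's inequality, and the idea of proving lower bounds in the exterior of a cylinder or in a half-space. We prove each of them in the form needed here. The averaging step in the comparison principle is the simplest case of Landis's growth lemma \cite{Landis}, and it takes the place of the killing lemmas of \cite{AT}. We quote only textbook facts about harmonic functions \cite{ABR,GT}.

Section \ref{sec:main} states the theorems. Section \ref{sec:prelim} reduces them to pointwise bounds on the potential, and Section \ref{sec:barriers} supplies the two ingredients above. The upper bounds are deduced in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}.

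\section{Setting and Main Result}\label{sec:main}

Points of $\R^3$ are written $z=(z_\perp,z_\parallel)\in\R^2\times\R$. The resonators are open balls $D_i=B_{r_i}(x_i)$, $i\in\Z$, with centres $x_i=(a_i,s_i)$, and we always suppose that
\begin{equation}\label{eq:standing}
 0<r_{\min}\le r_i\le r_{\max}<\infty,
 \qquad
 \operatorname{dist}(D_i,D_j)\ge d_{\min}>0\quad(i\ne j).
\end{equation}
In particular, a bounded set meets only finitely many of them. Put $\cD=\bigcup_iD_i$, $\Omega=\R^3\setminus\overline{\cD}$ and $d_{ij}=|x_i-x_j|$. The potential $V_i\in C(\overline\Omega)$ is the solution of
\begin{equation}\label{eq:dirichlet}
 \Delta V_i=0\ \text{ in }\Omega,\qquad
 V_i=\delta_{ij}\ \text{ on }\partial D_j,\qquad
 V_i(z)=\mathcal O(|z|^{-1})\ \text{ as }|z|\to\infty;
\end{equation}
see Lemma \ref{lem:potential} for existence and uniqueness. With $\nu$ the unit normal pointing into $\Omega$, the capacitance matrix is
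\[
 \cC_{ij}=-\int_{\partial D_j}\partial_\nu V_i\,\mathrm dS .
\]

All constants below depend only on $r_{\min},r_{\max},d_{\min}$ and on the parameters $L,\rho$ that occur in the theorem under consideration. We write $f\lesssim g$ if $f\le Cg$ for such a constant $C>0$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The following are the three main theorems of \cite{AT}.

\begin{theorem}[Chain decay]\label{thm:chain}
Suppose that, for some $L,\rho>0$, we have $|a_k|+r_k\le\rho$ and $0\le s_{k+1}-s_k\le L$ for every $k$. Then
\[
 |\cC_{ij}|\asymp\frac{1}{d_{ij}\log^2(2+d_{ij})}\qquad\text{for all }i\ne j.
\]
\end{theorem}

\begin{theorem}[Screen decay]\label{thm:screen}
Suppose that, for some $L,\rho>0$, we have $|s_k|+r_k\le\rho$ for every $k$ and $\inf_k|a_k-w|\le L$ for every $w\in\R^2$. Then
\[
 |\cC_{ij}|\asymp d_{ij}^{-3}\qquad\text{for all }i\ne j.
\]
\end{theorem}

\begin{theorem}[Crystal decay]\label{thm:crystal}
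Suppose that, for some $L>0$, we have $\inf_k|x_k-z|\le L$ for every $z\in\R^3$. Then there are constants $c,c'>0$ such that
\[
 e^{-c'd_{ij}}\lesssim|\cC_{ij}|\lesssim e^{-cd_{ij}}\qquad\text{for all }i,j.
\]
\end{theorem}

To treat the three cases together, define
\[
 p(z)=\begin{cases}
 |z_\perp|&\text{for chains},\\
 |z_\parallel|&\text{for screens},\\
 0&\text{for crystals},
 \end{cases}
 \qquad\qquad N=\{z:p(z)\le1\}.
\]
Thus $N$ is a cylinder, a slab or the whole space.

\begin{lemma}[Normalisation]\label{lem:normal}
Fix $i$. In proving the theorems we may assume that $x_i=0$ and, for chains and screens, that all $r_k\le1/6$ and $p\le1/3$ on $\overline{\cD}$. Every point of $N$ is then within distance $L+2$ of a centre.
\end{lemma}

\begin{proof}
A dilation by $\lambda>0$ multiplies $\cC_{ij}$, $d_{ij}$ and all the parameters by $\lambda$. It changes $\log(2+d_{ij})$ by a factor bounded above and below in terms of $\lambda$. For chains and screens we take $\lambda=1/(6\rho)$, which gives $r_k\le1/6$ and $p\le1/6$ on $\overline{\cD}$. We then translate $x_i$ to the origin. This at most doubles the bound on $p$ and preserves the conditions involving $L$.

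For chains, local finiteness forces $s_k\to\pm\infty$ as $k\to\pm\infty$, so every real number is within $L$ of some $s_k$. For both chains and screens, a point of $N$ is therefore within $L+1+1/3$ of a centre. For crystals the last claim follows at once from the hypothesis.
\end{proof}

From now on $i$ is fixed, this normalisation is in force, and $V=V_i$. We set
\[
 \delta=\min\{r_{\min},d_{\min}/3\},\qquad
 \Omega_\delta=\{z:\operatorname{dist}(z,\cD)\ge\delta\},\qquad
 \Sigma_k=\partial B_{r_k+\delta}(x_k).
\]
Since $\delta\le1/6$ for chains and screens, in all cases
\begin{equation}\label{eq:inclusions}
 \Sigma_k\subset N\cap\Omega_\delta
 \qquad\text{and}\qquad
 \{p\ge1/2\}\subset\Omega_\delta .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The potential}

\begin{lemma}\label{lem:potential}
Problem \eqref{eq:dirichlet} has a unique solution. It satisfies $0\le V(z)\le r_i/|z|\le1$ on $\overline\Omega$ and $V\ge1/4$ on $\Sigma_i$.
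\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle. For $z\in\overline\Omega$ let
\[
 \varphi_k(z)=\max\left\{0,\ \frac{|z-x_k|^{-1}-(r_k+2\delta)^{-1}}{r_k^{-1}-(r_k+2\delta)^{-1}}\right\}.
\]
Consider the functions $v\in C(\overline\Omega)$ that are subharmonic in $\Omega$, satisfy $v\le r_i/|z|$, and are nonpositive on $\partial D_k$ for all $k\ne i$. This family contains $\varphi_i$ and is closed under maxima and under harmonic lifting in balls. Its supremum $V$ is therefore harmonic in $\Omega$, by Perron's argument \cite[Section 2.8]{GT}. For $k\ne i$, the maximum principle in the shell $r_k<|z-x_k|<r_k+2\delta$ shows that each $v$ is at most $1-\varphi_k$. Hence
\[
 \varphi_i\le V\le r_i/|z|,\qquad V\le1-\varphi_k\quad(k\ne i).
\]
It follows that $V$ is continuous on $\overline\Omega$ and solves \eqref{eq:dirichlet}. On $\Sigma_i$ we have $\varphi_i=r_i/(2r_i+2\delta)\ge1/4$.
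\end{proof}

\begin{lemma}[Harnack inequality]\label{lem:harnack}
Let $\kappa=3\pi/(2\delta)$. Then $V(y)\le e^{\kappa|y-z|}V(z)$ for all $y,z\in\Omega_\delta$. In particular,
\begin{equation}\label{eq:crude}
 V(z)\ge\tfrac14e^{-\kappa|z|},\qquad z\in\Omega_\delta .
\end{equation}
\end{lemma}

\begin{proof}
For $w\in\Omega_\delta$ and $r<\delta$, the mean value property gives $\nabla V(w)=|B_r|^{-1}\int_{\partial B_r(w)}Vn\,\mathrm dS$, where $n$ is the outer normal. As $V\ge0$, letting $r\uparrow\delta$ yields $|\nabla V|\le3V/\delta$ on $\Omega_\delta$.

Take the segment from $z$ to $y$. Wherever it crosses one of the disjoint balls $B_{r_k+\delta}(x_k)$, replace the chord by a shortest arc on $\Sigma_k$. The new path lies in $\Omega_\delta$ and has length at most $\frac\pi2|y-z|$. Integrating the gradient bound along it proves the first claim. For \eqref{eq:crude}, let $y$ be the point of $\Sigma_i$ nearest to $z$.
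\end{proof}

\subsection{From flux to point values}

For $j\ne i$, the function $|z|$ takes on $\Sigma_j$ every value between $d_{ij}-(r_j+\delta)$ and $d_{ij}+(r_j+\delta)$. We may therefore fix a point
\[
 y_j\in\Sigma_j\subset N\cap\Omega_\delta\qquad\text{with}\qquad|y_j|=d_{ij}.
\]

\begin{lemma}\label{lem:flux}
We have $|\cC_{ij}|\asymp V(y_j)$ for $j\ne i$, and $|\cC_{ii}|\asymp1$.
\end{lemma}

\begin{proof}
Let $u=V$ if $j\ne i$ and $u=1-V$ if $j=i$. Then $u$ vanishes on $\partial D_j$, so it is smooth up to this sphere by the reflection principle \cite[Chapter 4]{ABR}. For $r_j\le r\le r_j+\delta$, let $\mu(r)$ be the mean of $u$ over $\partial B_r(x_j)$. By the divergence theorem, the flux $4\pi r^2\mu'(r)$ does not depend on $r$, and at $r=r_j$ it equals $\pm\cC_{ij}$. Integrating from $\mu(r_j)=0$ gives
\[
 |\cC_{ij}|=\frac{4\pi r_j(r_j+\delta)}{\delta}\,\mu(r_j+\delta).
\]
If $j\ne i$, then $u\asymp V(y_j)$ on $\Sigma_j$ by Lemma \ref{lem:harnack}. If $j=i$, then $\delta/(r_i+\delta)\le u\le1$ on $\Sigma_i$ by Lemma \ref{lem:potential}.
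\end{proof}

\section{Barriers}\label{sec:barriers}

\subsection{A comparison principle}

Put
\[
 \ell=L+2+r_{\max},\qquad\theta=1-(r_{\min}/\ell)^3\in(0,1),
\]
and fix a constant $A\ge\max\{1,r_{\max}\}$ so large that $\theta e^{4\ell/A}\le1$. By Lemma \ref{lem:normal}, every ball $B_\ell(z)$ with $z\in N$ contains a resonator.

\begin{proposition}\label{prop:comparison}
Let $H$ be positive and locally Lipschitz on $\{|z|\ge A\}$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $H$ is superharmonic in $\{|z|>A\}\setminus N$;
 \item $|\nabla\log H|\le4/A$ almost everywhere.
\end{enumerate}
Then $V\le MH$ on $\overline\Omega\cap\{|z|\ge A\}$, where $M=\max_{A\le|z|\le A+\ell}1/H(z)$.
\end{proposition}

\begin{proof}
Extend $V$ by zero to the balls $D_k$, $k\ne i$. In $\{|z|>A\}$ the extension is continuous, nonnegative, and harmonic wherever it is positive, so it is subharmonic there.

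Suppose that $m=\sup_{|z|\ge A}(V-MH)>0$. Since $V$ tends to zero at infinity, the supremum is attained on a nonempty compact set. Let $z$ be a point of this set with largest norm. Then $|z|>A+\ell$, because $V\le1$. Also $z\in N$. Otherwise $V-MH$ would be subharmonic near $z$ by (a), hence constant near $z$ by the strong maximum principle, and $|z|$ would not be largest.

The ball $B_\ell(z)$ thus lies in $\{|\cdot|>A\}$ and contains a resonator other than $D_i$. On that resonator $V=0$. The rest of the ball makes up a fraction at most $\theta$ of its volume, and there $V\le MH+m\le e^{4\ell/A}MH(z)+m$ by (b). The mean value inequality gives
\[
 MH(z)+m=V(z)\le\theta\bigl(e^{4\ell/A}MH(z)+m\bigr)\le MH(z)+\theta m .
\]
This is impossible, since $m>0$ and $\theta<1$.
\end{proof}

\subsection{Two explicit functions}

\begin{lemma}\label{lem:explicit}
Fix $b\in\R$. For $z_\perp\ne0$, write $t=b+\log|z|$ and $\sigma=|z_\perp|/|z|\in(0,1]$. Then
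\begin{enumerate}[label=\textup{(\alph*)},itemsep=4pt]
 \item $\dfrac{t+\log\sigma-1}{|z|\,t^2}$ is superharmonic where $t>0$;
 \item $\dfrac{t+\log\sigma}{|z|\,t^2}+\dfrac{\sigma}{|z|\,t^3}$ is subharmonic where $t>9$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $g$ of $t$ and of the direction $z/|z|\in\mathbb S^2$, the Laplacian in spherical coordinates reads
\[
 \Delta\bigl(g/|z|\bigr)=|z|^{-3}\cL g,\qquad\cL=\partial_t^2-\partial_t+\Delta_{\mathbb S^2}.
\]
Since $\sigma$ is the sine of the polar angle, $\Delta_{\mathbb S^2}\log\sigma=-1$ and $\Delta_{\mathbb S^2}\sigma=\sigma^{-1}-2\sigma$. Hence, for $t>0$,
\begin{align}
 t^3\cL\bigl(t^{-1}+t^{-2}\log\sigma\bigr)&=2+(2+6/t)\log\sigma,\label{eq:L1}\\
 t^3\cL\bigl(t^{-2}\bigr)&=2+6/t,\label{eq:L2}\\
 t^3\cL\bigl(t^{-3}\sigma\bigr)&=\sigma^{-1}-2\sigma+(3/t+12/t^2)\sigma\ \ge\ \sigma^{-1}-2.\label{eq:L3}
\end{align}
Subtracting \eqref{eq:L2} from \eqref{eq:L1} leaves $(2+6/t)\log\sigma-6/t<0$, which proves (a). For $t>9$, the sum of \eqref{eq:L1} and \eqref{eq:L3} is at least $\sigma^{-1}-\frac83\log(\sigma^{-1})$. This is nonnegative because $\frac83<e$ and $e\log x\le x$ for $x\ge1$, which proves (b).
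\end{proof}

\begin{remark}
The same calculation shows why the logarithm is squared. For fixed $\sigma$ and $t\to\infty$, we have $\cL\bigl((t+\log\sigma)t^{-\beta}\bigr)=(\beta-2)t^{-\beta}+\mathcal O(t^{-\beta-1})$, and the leading term vanishes only for $\beta=2$.
\end{remark}

\section{Upper bounds}\label{sec:upper}

If $d_{ij}<A$, the upper bounds follow from $|\cC_{ij}|\lesssim1$ (Lemmas \ref{lem:potential} and \ref{lem:flux}), because the three rates are positive decreasing functions of the distance. Let $d_{ij}\ge A$. For each geometry we give a function $H$ that satisfies (a) and (b) of Proposition \ref{prop:comparison} and whose only parameter is $A$. Then $M$ depends only on $A$ and $\ell$, and Lemma \ref{lem:flux} yields
\begin{equation}\label{eq:upper}
 |\cC_{ij}|\lesssim H(y_j),\qquad\text{where }|y_j|=d_{ij}\text{ and }p(y_j)\le1.
\end{equation}

\subsection{Chains}
With $\log^+x=\log\max\{x,1\}$, take
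\[
 H(z)=\frac{A+\log^+|z_\perp|}{|z|\,(A+1+\log|z|)^2}.
\]
Outside $N$ this is the function of Lemma \ref{lem:explicit}(a) with $b=A+1$, so it is superharmonic there. Since $\log^+$ is $1$-Lipschitz and $|z|\ge A\ge1$,
\[
 |\nabla\log H|\le\frac1A+\frac1{|z|}+\frac{2}{|z|(A+1+\log|z|)}\le\frac4A .
\]
Finally, $\log(2+d)\le2+\log d$ for $d\ge1$, so \eqref{eq:upper} gives
\[
 |\cC_{ij}|\lesssim\frac{A}{d_{ij}(A+1+\log d_{ij})^2}\le\frac{A}{d_{ij}\log^2(2+d_{ij})}.
\]

\subsection{Screens}
Let $P(w)=w_\parallel/|w|^3$ be the dipole potential, which is harmonic for $w\ne0$. Take
\[
 H(z)=P(w),\qquad w=(z_\perp,|z_\parallel|+A).
\]
This function is harmonic for $z_\parallel\ne0$, and $|\nabla\log H|\le1/w_\parallel+3/|w|\le4/A$. Since $|w|\ge|z|$, \eqref{eq:upper} gives $|\cC_{ij}|\lesssim(A+1)\,d_{ij}^{-3}$.

\subsection{Crystals}
Here $N=\R^3$, so condition (a) is empty. Taking $H(z)=e^{-4|z|/A}$ gives $|\cC_{ij}|\lesssim e^{-4d_{ij}/A}$.

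\section{Lower bounds}\label{sec:lower}

For chains and screens we use the ordinary maximum principle in
\[
 U=\{z:|z|>R,\ p(z)>1/2\},\qquad R=e^9 .
\]
Note that $\overline U\subset\Omega_\delta$ by \eqref{eq:inclusions}.

Let $j\ne i$. If $d_{ij}\le R$, then $|\cC_{ij}|\gtrsim1$ by Lemma \ref{lem:flux} and \eqref{eq:crude}. This suffices, because $d_{ij}\ge d_{\min}$. If $d_{ij}>R$, move $y_j$ perpendicularly away from the axis or plane $\{p=0\}$ until it reaches a point $z_j$ with $p(z_j)=2$. Then
\[
 |z_j-y_j|\le2,\qquad d_{ij}\le|z_j|\le d_{ij}+2,\qquad z_j\in U.
\]

\begin{lemma}\label{lem:lower}
Let $h\in C(\overline U)$ be subharmonic in $U$, with $h(z)\le1/|z|$ on $\overline U$ and $h\le0$ where $p=1/2$. Then $|\cC_{ij}|\gtrsim h(z_j)$ whenever $d_{ij}>R$.
\end{lemma}

\begin{proof}
Put $c_0=\frac14e^{-\kappa R}$. The function $c_0h-V$ is subharmonic in $U$. It is nonpositive on the part of $\partial U$ where $p=1/2$, and by \eqref{eq:crude} also on the part where $|z|=R$. Its upper limit at infinity is at most zero. Hence $V\ge c_0h$ in $U$. By Lemmas \ref{lem:flux} and \ref{lem:harnack}, $|\cC_{ij}|\asymp V(y_j)\asymp V(z_j)\ge c_0h(z_j)$.
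\end{proof}

\subsection{Chains}
Take the function of Lemma \ref{lem:explicit}(b) with $b=0$, that is,
\[
 h(z)=\frac{\log|z_\perp|+\sigma/t}{|z|\,t^2},\qquad t=\log|z|,\quad\sigma=\frac{|z_\perp|}{|z|}.
\]
It is subharmonic in $U$, where $t>9$. On $\overline U$ its numerator is at most $t+1\le t^2$, so $h\le1/|z|$. Where $|z_\perp|=1/2$, the numerator is at most $\frac19-\log2<0$. For $d_{ij}>R$, Lemma \ref{lem:lower} therefore gives
\[
 |\cC_{ij}|\gtrsim h(z_j)\ge\frac{\log2}{(d_{ij}+2)\log^2(d_{ij}+2)}\gtrsim\frac1{d_{ij}\log^2(2+d_{ij})}.
\]
This completes the proof of Theorem \ref{thm:chain}.\qed

\subsection{Screens}
Take
\[
 h(z)=P(w),\qquad w=(z_\perp,|z_\parallel|-\tfrac12).
\]
On $\overline U$ we have $|z|-\frac12\le|w|\le|z|$. Thus $h$ is continuous on $\overline U$ and harmonic in $U$, it vanishes where $|z_\parallel|=1/2$, and $h\le|w|^{-2}\le1/|z|$. For $d_{ij}>R$, Lemma \ref{lem:lower} gives
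\[
 |\cC_{ij}|\gtrsim h(z_j)\ge\tfrac32(d_{ij}+2)^{-3}\gtrsim d_{ij}^{-3}.
\]
This completes the proof of Theorem \ref{thm:screen}.\qed

\subsection{Crystals}
For $j\ne i$, Lemma \ref{lem:flux} and \eqref{eq:crude} give $|\cC_{ij}|\asymp V(y_j)\ge\frac14e^{-\kappa d_{ij}}$. The case $j=i$ is part of Lemma \ref{lem:flux}. This completes the proof of Theorem \ref{thm:crystal}, with $c=4/A$ and $c'=\kappa$.\qed

\section{Conclusion}

The decay rates of \cite{AT} can be read off from elementary barriers, and the proof separates the roles of the hypotheses. Relative density of the resonators is used only for the upper bounds, in the averaging step of Proposition \ref{prop:comparison}. The lower bounds need only \eqref{eq:standing} and, for chains and screens, confinement to a cylinder or a slab.

\end{document}
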